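\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{consequence}{Consequence}[section]
\newenvironment{proof}{\par\noindent{\em Proof.}\quad}{\ $\rhd$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Compatibility of the d'Alembert--Hamilton system\\
in arbitrary dimension and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
In this paper the compatibility criterion for the d'Alembert--Hamilton
system is extended from four independent variables to any number of
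complex variables, and to real variables of any signature. In spaces of
constant curvature the same method yields Cartan's identity with no
assumption on the shape operator, together with a series of higher
identities. We also construct exact solutions on pseudo-spheres whose
level surfaces have three principal curvatures of unequal
multiplicities, or eight distinct principal curvatures. Thus the
Euclidean restriction on principal curvatures holds in every flat
space, while the theorems of Cartan and M\"unzner on spheres fail for
indefinite metrics.

\section*{Introduction}

The Ansatz $w=\vp(u(x))$ turns the nonlinear wave equation $\Box
w=F_0(w)$ into an ordinary differential equation (ODE) when $\Box u$
and $\nabla u\cdot\nabla u$ are functions of $u$. After a change of $u$
these conditions become the d'Alembert--Hamilton system
\begin{equation}\label{sys}
\Box u=F(u),\qquad \nabla u\cdot\nabla u=\lambda,
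\end{equation}
where $\lambda=0,1$ for complex variables and $\lambda=0,\pm1$ for real
ones. The same system governs a generalization of Heisenberg's Ansatz
for the spinor field \cite[Section 2.7]{FZ}. To list the reduced
equations one has to know for which $F$ it is compatible.

Collins \cite{Col} treated three complex variables. For four variables
Fushchych, Zhdanov and Revenko \cite{FZR} proved that (\ref{sys}) is
compatible exactly when $F=\lambda N/(u+C)$, $N=0,1,2,3$; see Theorems
2.1.2 and 2.1.3 of the book by Fushchych and Zhdanov \cite{FZ}. For $n$
variables the book gives a necessary condition, due to Fushchych,
Zhdanov and Yehorchenko \cite{FZY}: $F=\lambda\dot f/f$, where $f$ is a
polynomial of degree less than $n$ \cite[Theorem 2.1.1]{FZ}. These
results are reviewed in \cite{Yeh}.

For $\lambda\ne0$ the level surfaces of $u$ are isoparametric, that is,
the eigenvalues of their shape operators (the principal curvatures) are
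constant. In the Euclidean space at most one of the distinct principal
curvatures is non-zero. This follows from Cartan's identity
\cite{Car38}. The real Minkowski space was studied by Cieciura and
Grundland \cite{CG} and by Magid \cite{Mag}. In general the shape
operator may have complex eigenvalues and Jordan blocks. Hahn
\cite{Hahn} extended Cartan's identity to any signature, but only for a
real principal curvature whose geometric and algebraic multiplicities
coincide. It is used in this form by Sasahara \cite{Sas}, who excludes
complex principal curvatures for certain four-dimensional hypersurfaces
of index two.

We prove that for every $n$ and every signature the only admissible
right-hand sides are
\[
F(u)=\frac{\lambda N}{u+C},\qquad N=0,1,\ldots,n-1
\]
(Theorems \ref{main} and \ref{real}). The proof makes no use of normal
forms of the shape operator. It rests on the fact, established in
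Section 1, that in flat space the amplitudes of geometrical optics
contain no logarithms. Section 3 applies this fact to spaces of
constant curvature, and Section 4 contains the exact solutions.

The following conventions are used. The variable $x$ ranges over $\C^n$
with a non-degenerate symmetric bilinear form $x\cdot y$, or over the
real space $R(n_+,n_-)$ with $n_+$ positive and $n_-$ negative squares.
The gradient $\nabla$ and the operator $\Box={\rm div}\,\nabla$ refer
to this form. A system is compatible if it has a solution in some
domain, holomorphic in the complex case and real of class $C^\infty$ in
the real case. Assertions about $F$ refer to the range of that
solution. A dot denotes the derivative of a function of one variable.

The necessary conditions in Sections 1--3 are derived from Taylor
series at one point. The computations may therefore be read in the ring
of formal power series with complex coefficients, which covers both
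cases at once. A series is called rational if it is the expansion of a
rational function.

\section{Transport equations in flat space}

Let $v$ be a function such that $\nabla v\cdot\nabla v=\lambda={\rm
const}$, and let $H(x)$ be the derivative of the vector field $\nabla
v$. The operator $H(x)$ is symmetric. We fix a point $x_0$ and put
\[
p=\nabla v(x_0),\quad H=H(x_0),\quad x(t)=x_0+tp,\quad
R=(I+tH)^{-1},\quad D(t)=\det(I+tH).
\]
The line $x(t)$ is called a ray. The first lemma is classical.

\begin{lemma}\label{ray}
We have $Hp=0$, and along the ray
\[
\nabla v=p,\qquad v=v(x_0)+\lambda t,\qquad H(x(t))=HR,\qquad
\Box v=\dot D/D.
\]
\end{lemma}

\begin{proof}
One differentiation of $\nabla v\cdot\nabla v=\lambda$ gives
$H(x)\nabla v=0$. Hence $\nabla v$ is constant along its integral
curves, which gives the first two formulae. A second differentiation
gives $\frac{d}{dt}H(x(t))=-H(x(t))^2$. The solution of this equation
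with initial value $H$ is $HR$, and $\tr(HR)=\dot D/D$.
\end{proof}

The next lemma is our main tool. The rescaling near a ray used in its
proof is borrowed from the parabolic equation method of diffraction
theory \cite{BB}.

\begin{lemma}\label{rat}
Let the functions $a_0,a_1,\ldots$ satisfy near $x_0$ the transport
equations
\begin{equation}\label{tr}
2\nabla v\cdot\nabla a_k+a_k\Box v+\Box a_{k-1}=0,\qquad a_{-1}=0.
\end{equation}
Then $D(t)^{1/2}a_k(x(t))$ is a rational function of $t$ for every $k$.
\end{lemma}

\begin{proof}
Put $w=v-v(x_0)-p\cdot(x-x_0)$, so that $2p\cdot\nabla w+\nabla
w\cdot\nabla w=0$. By (\ref{tr}) the formal expression
$W=e^{w/\ve^2}\sum_k\ve^{2k}a_k$ satisfies
\begin{equation}\label{W}
2p\cdot\nabla W+\ve^2\Box W=0.
\end{equation}
By Lemma \ref{ray}, $w$ and $\nabla w$ vanish on the ray. Therefore
$\ve^{-2}w(x(t)+\ve\xi)$ is a power series in $\ve$. Its coefficients
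are polynomials in the vector $\xi$, and its constant term is
$\frac12\xi\cdot HR\xi$. So we have a well-defined formal series
\[
\Phi(t,\xi)=W(x(t)+\ve\xi)=
\exp\bigl\{\tfrac12\xi\cdot HR\xi\bigr\}\sum_{j\ge0}\ve^jP_j(t,\xi),
\]
where each $P_j$ is a polynomial in $\xi$ and $P_{2k}(t,0)=a_k(x(t))$.

By the chain rule (\ref{W}) becomes $2\Phi_t+\Box_\xi\Phi=0$. Since
$\frac{d}{dt}(HR)=-(HR)^2$, each $P=P_j$ obeys
\begin{equation}\label{P}
2P_t+\Box_\xi P+2(HR\xi)\cdot\nabla_\xi P+\tr(HR)\,P=0.
\end{equation}
On polynomials of bounded degree this is a finite linear system of ODEs
in $t$. Hence $P$ is determined by $P(0,\xi)$.

For any vector $\eta$ the function
\[
E=D(t)^{-1/2}\exp\bigl\{\eta\cdot R\xi-\tfrac t2\,\eta\cdot R\eta\bigr\}
\]
solves (\ref{P}), because $\dot R=-HR^2$ and $\frac{d}{dt}(tR)=R^2$. At
$t=0$ it equals $e^{\eta\cdot\xi}$. Its derivatives with respect to
$\eta$ at $\eta=0$ are polynomial solutions of (\ref{P}), so by
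uniqueness
\[
P(t,\xi)=P(0,\nabla_\eta)E\,\big|_{\eta=0}.
\]
The right-hand side is $D^{-1/2}$ times a polynomial in $\xi$, $t$ and
the entries of $R$. It remains to put $\xi=0$.
\end{proof}

\section{Compatibility criterion in flat space}

\head{1. Complex variables.} We apply Lemma \ref{rat} to amplitudes
that depend on $u$ alone.

\begin{theorem}\label{main}
For any $n\ge1$ and $\lambda\in\{0,1\}$, system (\ref{sys}) in $\C^n$
is compatible if and only if
\begin{equation}\label{crit}
F(u)=\frac{\lambda N}{u+C},\qquad N\in\{0,1,\ldots,n-1\},\quad
C={\rm const}.
\end{equation}
\end{theorem}

\begin{proof}
{\em Necessity.} Take $v=u$ in Lemma \ref{ray} and put $u_0=u(x_0)$.
Then
\[
F(u_0+\lambda t)=\dot D(t)/D(t).
\]
If $\lambda=0$, the rational function $\dot D/D$ is constant and
vanishes at infinity. So $F=0$.

Let $\lambda=1$. Then $p\ne0$ and $Hp=0$, so $\deg D\le n-1$. Defining
$f$ by $f(u_0+t)=D(t)$ we recover the condition of \cite{FZY}:
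\begin{equation}\label{poles}
F=\frac{\dot f}{f}=\sum_{j=1}^g\frac{m_j}{u-\alpha_j},\qquad
\sum_{j=1}^g m_j\le n-1.
\end{equation}
Here $g\ge0$, the $\alpha_j$ are distinct and the $m_j$ are positive
integers. We must show that $g\le1$.

Put $\psi=f^{1/2}$ and $q=\ddot\psi/\psi=\frac12\dot F+\frac14F^2$. For
any function $b(u)$ system (\ref{sys}) gives
\[
2\nabla u\cdot\nabla\frac b\psi+\frac b\psi\,\Box u=\frac{2\dot b}\psi,
\qquad \Box\frac b\psi=\frac{\ddot b-qb}{\psi}.
\]
Thus the functions $a_k=b_k(u)/\psi(u)$ satisfy (\ref{tr}) as soon as
\begin{equation}\label{rec}
b_0=1,\qquad 2\dot b_k=qb_{k-1}-\ddot b_{k-1},\quad k\ge1.
\end{equation}
These equations can be solved successively near $u_0$. On the ray
$\psi=D^{1/2}$, so by Lemma \ref{rat} all the $b_k$ are rational.

In particular, $F^2=8\dot b_1-2\dot F$ is the derivative of a rational
function and has no residues. Its partial fraction expansion is
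therefore
\[
\Bigl(\sum_{j=1}^g\frac{m_j}{u-\alpha_j}\Bigr)^2=
\sum_{j=1}^g\frac{m_j^2}{(u-\alpha_j)^2}.
\]
Multiply by $u^2$ and let $u\to\infty$. We get $(\sum m_j)^2=\sum
m_j^2$, which is impossible for $g\ge2$.

{\em Sufficiency.} For $\lambda=0$ take $u=c\cdot x$ with $c\cdot c=0$.
For $\lambda=1$ take $u=(x_1^2+\cdots+x_{N+1}^2)^{1/2}-C$ in
orthonormal coordinates.
\end{proof}

\begin{consequence}
The system $\Box u=F_1(u)$, $\nabla u\cdot\nabla u=F_2(u)$ in $\C^n$ is
compatible if and only if either $F_1=F_2=0$, or locally, where
$F_2\ne0$,
\[
F_1=N(\Omega\dot\Omega)^{-1}-\ddot\Omega\,\dot\Omega^{-3},\qquad
F_2=\dot\Omega^{-2},\qquad N\in\{0,\ldots,n-1\},
\]
for some non-constant function $\Omega(u)$.
\end{consequence}

Indeed, if $F_2\ne0$, the function $\omega=\Omega(u)$ with
$\dot\Omega=F_2^{-1/2}$ satisfies a system of the form (\ref{sys}) with
$\lambda=1$, and $C$ can be absorbed in $\Omega$. Hence, up to a change
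of variable, the only ODEs to which the Ansatz $w=\vp(\omega(x))$
reduces the equation $\Box w=F_0(w)$ are $\ddot\vp+N\omega^{-1}\dot\vp=
F_0(\vp)$ with $0\le N\le n-1$.

\head{2. Real variables.} The answer is the same for all signatures.

\begin{theorem}\label{real}
Let $n_++n_-=n$, and let $\lambda\in\{0,\pm1\}$ be a value of the form
$x\cdot x$. System (\ref{sys}) in $R(n_+,n_-)$ is compatible if and
only if (\ref{crit}) holds with a real $C$.
\end{theorem}

\begin{proof}
The case $\lambda=0$ is treated as above. Reversing the sign of the
form reverses the signs of $\lambda$ and $F$, so we may take
$\lambda=1$. The preceding proof applies to Taylor series at every
point. By (\ref{poles}) the function $f=\exp\int F\,du$ satisfies
$f^{(n)}=0$ at every point. Hence $f$ is a polynomial, and $F$ is
determined by any one of its Taylor series. This gives (\ref{crit}),
and $C$ may be taken real because $F$ is real. Conversely, let $Q$ be
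the sum of $N+1$ of the signed squares in $x\cdot x$, at least one of
them positive. Then $u=Q^{1/2}-C$ is a solution in the region $Q>0$.
\end{proof}

Let $\nu$ be a unit normal field of a non-degenerate hypersurface, and
let $A=d\nu$ be the shape operator. We denote the distinct complex
eigenvalues of $A$ by $\vk_j$ and their algebraic multiplicities by
$m_j$.

\begin{consequence}\label{flat}
An isoparametric hypersurface in $R(n_+,n_-)$ has at most one non-zero
principal curvature, and this curvature is real.
\end{consequence}

\begin{proof}
We may assume $\nu\cdot\nu=1$. For $x$ on the hypersurface put
$u(x+t\nu)=t$. Then $\nabla u=\nu$, and Lemma \ref{ray} gives $\Box
u=\sum m_j\vk_j(1+u\vk_j)^{-1}$. By Theorem \ref{real} this function
has at most one pole, and the pole is real.
\end{proof}

\section{Compatibility conditions in spaces of constant curvature}

Let $S$ be the quadric $x\cdot x=1$ in a flat space of dimension
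$n+1\ge3$. We consider the system
\begin{equation}\label{sph}
\Box_Su=F(u),\qquad \nabla_Su\cdot\nabla_Su=1,
\end{equation}
where the operators refer to the induced metric, and again write
$f=\exp\int F\,du$. The other real cases reduce to this one. For the
quadric $x\cdot x=-1$ one reverses the sign of the form. If
$\nabla_Su\cdot\nabla_Su=-1$, one replaces $u$ by $iu$, which is
allowed for complex Taylor series.

Extend $u$ as a homogeneous function of degree zero and put $r=(x\cdot
x)^{1/2}$. For functions of $r$ and $u$ we then have
\begin{equation}\label{polar}
\nabla\vp\cdot\nabla\chi=\vp_r\chi_r+r^{-2}\vp_u\chi_u,\qquad
\Box\vp=\vp_{rr}+nr^{-1}\vp_r+r^{-2}(\vp_{uu}+F\vp_u).
\end{equation}
So each solution of (\ref{sph}) reduces the flat wave equation to a
two-dimensional one.

The hypersurface $x\cos t+\nu\sin t$, parallel to a given hypersurface
in $S$, has the shape operator $(A\cos t-I\sin t)(I\cos t+A\sin
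t)^{-1}$. Taking the trace we see that on the level surfaces of a
solution
\begin{equation}\label{shape}
\det(I\cos t+A\sin t)=f(u+t)/f(u).
\end{equation}
Conversely, the distance from an isoparametric hypersurface solves a
system of the form (\ref{sph}).

\head{1. A lemma on poles.} This time the whole sequence (\ref{rec}) is
needed. The following assertion is close to the conditions of
Duistermaat and Gr\"unbaum \cite{DG} for Schr\"odinger operators
without monodromy.

\begin{lemma}\label{odd}
Let $m$ be a positive integer, let $F(s)-m/s$ be holomorphic at $s=0$,
and let $q=\frac12\dot F+\frac14F^2+{\rm const}$. Suppose that
(\ref{rec}) has a solution $b_0,b_1,\ldots$ meromorphic at $s=0$. Then
$F(s)+F(-s)$ vanishes identically if $m$ is odd, and is $O(s^m)$ if $m$
is even.
\end{lemma}

\begin{proof}
Suppose that $F(s)+F(-s)=2\gamma s^{2l}+\cdots$ with $\gamma\ne0$ and
$l\ge0$. We have to show that $m$ is even and $m\le2l$. The leading
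terms of $q$ and of its odd part are given by
\[
q=cs^{-2}+\cdots,\quad c=\tfrac14m(m-2),\qquad
q(s)-q(-s)=(2l+m)\gamma s^{2l-1}+\cdots.
\]
By induction $b_k=b_k^0s^{-k}+O(s^{1-k})$, where $b_0^0=1$ and
$2kb_k^0=(k(k-1)-c)b_{k-1}^0$.

The formal series $\chi(s)=e^{\omega s}\sum_kb_k(s)\omega^{-k}$ solves
$\ddot\chi=(\omega^2+q)\chi$. Hence, with $Y=\chi(s)\chi(-s)$,
\[
\frac{d}{ds}\bigl(\dot\chi(s)\chi(-s)+\chi(s)\dot\chi(-s)\bigr)=
\bigl(q(s)-q(-s)\bigr)Y.
\]
The exponentials cancel in these products, and the coefficients of all
powers of $\omega$ are meromorphic. So the right-hand side has no
residue at $s=0$. The coefficient of $\omega^{-2l}$ in $Y$ is
$Y_ls^{-2l}+O(s^{1-2l})$, where
$Y_l=\sum_{k=0}^{2l}(-1)^kb_k^0b^0_{2l-k}$. It follows that $Y_l=0$.

The numbers $Y_j$ depend only on $c$. To compute them we may take
$q=cs^{-2}$ and $b_k=b_k^0s^{-k}$. Then $Y=\sum_jY_j(\omega s)^{-2j}$
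is a product of two solutions of $\ddot\chi=(\omega^2+cs^{-2})\chi$,
and therefore
\[
\frac{d^3Y}{ds^3}=4(\omega^2+cs^{-2})\dot Y-4cs^{-3}Y.
\]
Comparing coefficients we find
\[
Y_0=1,\qquad Y_{j+1}=\frac{2j+1}{2j+2}\,\bigl(j(j+1)-c\bigr)Y_j.
\]
Thus $Y_l=0$ forces $c=j(j+1)$ for some $j$ with $0\le j<l$. This means
that $m=2j+2\le2l$.
\end{proof}

\head{2. Identities for the principal curvatures.} We now apply Lemma
\ref{rat} along a null ray of the ambient space.

\begin{theorem}\label{curv}
If system (\ref{sph}) is compatible, then either $F=\pm i(n-1)$, or
\begin{equation}\label{cot}
F(u)=\sum_{j=1}^gm_j\cot(u-\theta_j),\qquad \sum_{j=1}^gm_j=n-1,
\end{equation}
where the $m_j$ are positive integers and the complex numbers
$\theta_j$ are distinct modulo $\pi$. In the second case the identities
\begin{equation}\label{ident}
\sum_{k\ne j}m_k\cot^{2l+1}(\theta_j-\theta_k)=0
\end{equation}
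hold for all $l\ge0$ if $m_j$ is odd, and for $0\le l<m_j/2$ if $m_j$
is even.
\end{theorem}

\begin{proof}
Put $d=n-1$, $z=re^{iu}$ and $\tilde z=re^{-iu}$. By (\ref{polar}),
\[
\nabla z\cdot\nabla z=0,\qquad \nabla z\cdot\nabla\tilde z=2,\qquad
\Box z=(d+iF)/\tilde z.
\]
Take $v=z$ in Section 1. On the ray $z$ is constant and $d\tilde
z/dt=2$, so $e^{-2iu}=\tilde z/z$ is a non-constant linear function of
$t$. The operator $H$ annihilates the null vector $p\ne0$ and, by
homogeneity, the non-null vector $x_0$. Hence $\deg D\le d$. Since
$dt/du=-i\tilde z$, Lemma \ref{ray} gives $d\ln D/du=F-id$. Thus $f$ is
a constant multiple of $e^{idu}D$, which is a homogeneous polynomial of
degree $d$ in $e^{iu}$ and $e^{-iu}$. (In the real case it follows that
$f$ satisfies one and the same linear ODE with constant coefficients at
all points, and so is analytic.) Factorizing this polynomial we get
\[
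F=i(m_+-m_-)+\sum_{j=1}^gm_j\cot(u-\theta_j),\qquad
m_++m_-+\sum_{j=1}^gm_j=d,
\]
with integers $m_\pm\ge0$.

Put $\psi=r^{d/2}f^{1/2}$ and $q=\frac12\dot F+\frac14F^2+\frac14d^2$.
For $b=b(r,u)$ formulae (\ref{polar}) give
\[
2\nabla z\cdot\nabla\frac b\psi+\frac b\psi\,\Box z=
\frac{2\nabla z\cdot\nabla b}{\psi},\qquad
\Box\frac b\psi=\frac{r^2b_{rr}+rb_r+b_{uu}-qb}{r^2\psi}.
\]
Consequently the functions $a_k=z^{-k}\beta_k(u)/\psi$ satisfy
(\ref{tr}) provided
\begin{equation}\label{beta}
\beta_0=1,\qquad
2i(\dot\beta_{k+1}-k\dot\beta_k)=q\beta_k-\ddot\beta_k,\quad k\ge0.
\end{equation}
By Lemma \ref{rat} the ratios $a_k/a_0$ are rational on the ray. So
every $\beta_k$ is a rational function of $\zeta=e^{2iu}$.

For $k=0$ equation (\ref{beta}) reads $q\,d\zeta/\zeta=-4\,d\beta_1$.
This differential has no residues, so the limits of $q$ at $\zeta=0$
and $\zeta=\infty$ must vanish. These limits are $m_+(d-m_+)$ and
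$m_-(d-m_-)$. Hence either $F=\pm id$, or $m_+=m_-=0$ and (\ref{cot})
holds.

By (\ref{beta}), if $b$ is a linear combination of
$\beta_0,\ldots,\beta_k$, then $qb-\ddot b$ is the derivative of a
linear combination of $\beta_0,\ldots,\beta_{k+1}$. So (\ref{rec}) has
a solution meromorphic in the whole $u$-plane, and Lemma \ref{odd}
applies at each pole $\theta_j$. The coefficient of $s^{2l}$ in
$F(\theta_j+s)+F(\theta_j-s)$ equals
\[
\frac{2}{(2l)!}\sum_{k\ne j}m_k\cot^{(2l)}(\theta_j-\theta_k).
\]
The derivative $\cot^{(2l)}$ is an odd polynomial in $\cot$ of degree
exactly $2l+1$. Induction on $l$ now gives (\ref{ident}).
\end{proof}

By (\ref{shape}), in case (\ref{cot}) the principal curvatures are
$\vk_j=\cot(u-\theta_j)$, with multiplicities $m_j$. For $F=\pm i(n-1)$
there is only one principal curvature. Since
$\cot(\theta_j-\theta_k)=(1+\vk_j\vk_k)/(\vk_j-\vk_k)$, the case $l=0$
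of (\ref{ident}) and Consequence \ref{flat} remove both hypotheses from
Hahn's result.

\begin{consequence}
Consider an isoparametric hypersurface in a pseudo-Riemannian space of
constant curvature $c\in\{0,\pm1\}$, and put $\delta=c\,(\nu\cdot\nu)$.
Then Cartan's identity
\[
\sum_{k\ne j}m_k\,\frac{\delta+\vk_j\vk_k}{\vk_j-\vk_k}=0
\]
holds for every principal curvature $\vk_j$, real or complex, whatever
the Jordan form of $A$.
\end{consequence}

\begin{consequence}\label{equal}
If all the $m_j$ in (\ref{cot}) are odd, the poles can be numbered so
that $\theta_{j+1}-\theta_j=\pi/g$ and $m_{j+2}=m_j$, the indices of
the multiplicities being taken modulo $g$.
\end{consequence}

\begin{proof}
By Lemma \ref{odd} each reflection $u\to2\theta_j-u$ permutes the poles
of $F$ and preserves the residues. The translations by
$2(\theta_j-\theta_k)$ then preserve a finite subset of $\C/\pi\mathbb
Z$, so all differences of poles are real. Order the poles along their
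common line. The reflection in any pole interchanges its two
neighbours, whence the assertion.
\end{proof}

\begin{consequence}\label{three}
If $g=3$, then up to a shift of $u$ and a constant factor
\[
f=\sin^m3u\qquad\mbox{or}\qquad
f=\sin^mu\,\bigl((m+1)\cos^2u-\sin^2u\bigr)^2
\]
for some positive integer $m$.
\end{consequence}

\begin{proof}
Put $a=\cot(\theta_1-\theta_2)$ and $b=\cot(\theta_1-\theta_3)$. Then
$a\ne b$ and $m_2a+m_3b=0$. If $m_1\ne2$, we also have
$m_2a^3+m_3b^3=0$, whence $a=-b$ and $m_2=m_3$. The same applies to the
other two poles. So after renumbering $m_2=m_3=m'$, where $m'=m_1$ or
$m'=2$, and then $a=-b$. Take $\theta_1=0$ and $\theta_3=-\theta_2$.
Identity (\ref{ident}) with $j=2$, $l=0$ reads
$m_1\cot\theta_2+m'\cot2\theta_2=0$, that is,
$\tan^2\theta_2=1+2m_1/m'$.
\end{proof}

\noindent{\bf Note 3.1.}\ When all the $m_j$ are even, (\ref{ident}) is
one of the two series of conditions for an arrangement of lines with
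multiplicities $m_j/2$ to admit a Baker--Akhiezer function
\cite{CFV,FJ}. For even $m$ the second function in Consequence
\ref{three} corresponds to the deformed root system ${\cal A}_2(m/2)$
of Chalykh, Feigin and Veselov.

\section{Exact solutions on pseudo-spheres}

On the Euclidean sphere much stronger statements are true. Cartan
\cite{Car39} proved that $m_1=m_2=m_3$ if $g=3$. M\"unzner \cite{Mun}
proved the conclusion of Consequence \ref{equal} for all
multiplicities, and showed that $g\in\{1,2,3,4,6\}$. In view of
Section 2 one might expect these theorems to be independent of the
signature too. We show that each of them fails.

\head{1. Solutions defined by a family of null subspaces.} Our
construction extends the implicit formulae of Jacobi, Smirnov and
Sobolev and of \cite[Theorem 2.1.4, case $N=0$]{FZ}. Those involve one
variable null vector, and we use several.

Let the space $V$ be the orthogonal sum of a non-degenerate space $V_0$
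and a space with a basis $B_\alpha,C_\alpha$, $\alpha=1,\ldots,K$,
where
\[
B_\alpha\cdot B_\beta=C_\alpha\cdot C_\beta=0,\qquad
B_\alpha\cdot C_\beta=\delta_{\alpha\beta}.
\]
Denote by $L$ the subspace spanned by $V_0$ and the $B_\alpha$. It is
given by the equations $B_\alpha\cdot x=0$.

\begin{lemma}\label{lift}
Let $X_1,\ldots,X_K$ be skew-symmetric operators on $V$ which form a
basis of a Lie algebra. Suppose that
\[
\det\|B_\beta\cdot X_\alpha x\|=h(y)\qquad\mbox{for all } x\in L,
\]
where $y$ is the $V_0$-component of $x$. Then near any point of $L$ at
which $h\ne0$ this component extends to a map $y(x)$ from $V$ to $V_0$,
homogeneous of degree one, such that
\[
y\cdot y=x\cdot x,\qquad \nabla(e\cdot y)\cdot\nabla(e\cdot y)=e\cdot e,
\qquad \Box(e\cdot y)=2(\p_e\ln h)(y)
\]
for every $e\in V_0$. Here $\p_e$ is the derivative in the direction
$e$.
\end{lemma}

\begin{proof}
Put $G(\tau)=e^{\tau_1X_1}\cdots e^{\tau_KX_K}$, and write
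$E(\tau)=G(\tau)E$ for $E\in V$. Let $\p_\alpha=\p/\p\tau_\alpha$, and
sum over repeated indices. The operators $G$ are orthogonal. Since the
$X_\alpha$ span a Lie algebra, $G^{-1}\p_\alpha
G=\Lambda_{\gamma\alpha}(\tau)X_\gamma$ with $\Lambda(0)=I$. Hence the
matrix $M_{\beta\alpha}(\tau,x)=\p_\alpha B_\beta(\tau)\cdot x$
satisfies
\begin{equation}\label{det}
\det M(\tau,x)=(-1)^K\det\Lambda(\tau)\,h(y),\qquad x\in G(\tau)L,
\end{equation}
where now $y$ is the $V_0$-component of $G(\tau)^{-1}x$.

By the implicit function theorem the equations
\[
B_\beta(\tau)\cdot x=0,\qquad \beta=1,\ldots,K,
\]
define functions $\tau_\alpha(x)$, homogeneous of degree zero. Let
$y(x)$ be the $V_0$-component of the vector $G(\tau(x))^{-1}x\in L$.
Clearly $y\cdot y=x\cdot x$. Differentiating the equations we find
\[
\nabla\tau_\alpha=-(M^{-1})_{\alpha\beta}B_\beta(\tau).
\]
These vectors are orthogonal to one another and to $G(\tau)L$.

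For $E\in L$ with $V_0$-component $e$ put $\vp=E(\tau(x))\cdot x=e\cdot
y(x)$. Then
\[
\nabla\vp=E(\tau)+(\p_\alpha E\cdot x)\nabla\tau_\alpha,\qquad
\Box\vp=2\p_\alpha E\cdot\nabla\tau_\alpha+
(\p_\alpha E\cdot x)\Box\tau_\alpha.
\]
The first formula gives $\nabla\vp\cdot\nabla\vp=e\cdot e$. Since
$E(\tau)\cdot B_\beta(\tau)=0$, we have $\p_\alpha E\cdot
B_\beta(\tau)=-M_{\beta\alpha}(\tau,E(\tau))$. The matrix $M$ is linear
in $x$, so by (\ref{det})
\[
\p_\alpha E\cdot\nabla\tau_\alpha=
\tr\bigl(M(\tau,x)^{-1}M(\tau,E(\tau))\bigr)=
\frac{d}{dt}\ln\det M\bigl(\tau,x+tE(\tau)\bigr)\Big|_{t=0}=\p_e\ln h.
\]
For $E=B_\beta$ we have $e=0$ and $\vp=0$, whence
$M_{\beta\alpha}\Box\tau_\alpha=0$. So $\Box\tau_\alpha=0$, and
$\Box\vp=2\p_e\ln h$ for every $E\in L$.
\end{proof}

\begin{lemma}\label{angle}
In Lemma \ref{lift} let $\dim V=n+1$, and let $y\cdot y=y_0^2+\rho^2$,
where $\rho^2$ is a quadratic form in the remaining coordinates.
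Suppose that $h=h_1P(y_0,\rho)$, where $h_1$ does not depend on $y_0$
and $P$ is homogeneous of degree $k$. Then in the region $\rho\ne0$ the
formula $\cos u=y_0(x)$ defines a solution of (\ref{sph}) with
\[
f=\sin^{n-1-2k}u\;P(\cos u,\sin u)^2.
\]
\end{lemma}

\begin{proof}
We have $y_0=r\cos u$ and $\rho=r\sin u$. The equality $\nabla
y_0\cdot\nabla y_0=1$ gives $\nabla_Su\cdot\nabla_Su=1$. For $r=1$ the
equality $\Box y_0=2\p_{y_0}\ln P$ reads
\[
(n-1)\cos u-\sin u\,\Box_Su=
2k\cos u-2\sin u\,\frac{d}{du}\ln P(\cos u,\sin u).
\]
This is the equation $\Box_Su=\dot f/f$.
\end{proof}

Below we use the skew-symmetric operators $(a\wedge b)x=(b\cdot
x)a-(a\cdot x)b$. For any skew-symmetric $X$ they satisfy
\begin{equation}\label{comm}
[X,a\wedge b]=Xa\wedge b+a\wedge Xb.
\end{equation}
Note also that $B_\beta\cdot Xx$ is the coefficient of $C_\beta$ in
$Xx$.

\head{2. Three principal curvatures.} The second possibility of
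Consequence \ref{three} occurs for all $m$.

\begin{theorem}\label{ex3}
For every $m\ge1$ system (\ref{sph}) has a real analytic solution on a
pseudo-sphere of dimension $n=m+5$ with
\[
f=\sin^mu\,\bigl((m+1)\cos^2u-\sin^2u\bigr)^2.
\]
Its level surfaces have three real principal curvatures, of
multiplicities $m,2,2$.
\end{theorem}

\begin{proof}
Write $m=2j+1$ or $m=2j+2$. For even $m$ take $V_0=R(3,1)$ with
$\rho^2=y_1^2-y_2^2+y_3^2$. For odd $m$ take $V_0=R(2,1)$ and omit
$y_3$ everywhere. Define vectors $a,b,e,\bar e\in V_0$ by
\[
a\cdot y=\sqrt{m+1}\,y_0+y_3,\quad b\cdot y=\sqrt{m+1}\,y_0-y_3,\quad
e\cdot y=y_1+y_2,\quad \bar e\cdot y=y_1-y_2.
\]
Then $a\cdot b=2j+2$, $e\cdot\bar e=2$, $e\cdot e=0$, and $a,b$ are
orthogonal to $e,\bar e$.

Take $K=j+2$, so that $\dim V=m+6$. Label the vectors
$B_\alpha,C_\alpha$ by $\alpha=*,0,1,\ldots,j$, put $C_{j+1}=0$, and
define
\begin{align*}
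T&=C_0\wedge a+C_*\wedge\bar e+\sum_{k=0}^{j-1}C_{k+1}\wedge B_k,\\
W_0&=C_0\wedge e+C_*\wedge b,\\
W_k&=C_k\wedge e+2(k-j-1)\,C_{k-1}\wedge C_*,\qquad 1\le k\le j+1.
\end{align*}
In particular $W_{j+1}=0$. We have
\[
TC_k=C_{k+1},\qquad TC_*=0,\qquad Te=2C_*,\qquad Tb=(2j+2)C_0,
\]
and each $W_k$ annihilates $e$ and all the $C_\alpha$. By (\ref{comm}),
\[
[T,W_k]=W_{k+1},\qquad [W_k,W_l]=0,\qquad 0\le k,l\le j.
\]
So $T,W_0,\ldots,W_j$ span a Lie algebra.

For $x\in L$ we have, modulo $L$,
\[
Tx\equiv(a\cdot y)C_0+(\bar e\cdot y)C_*,\qquad
W_0x\equiv(e\cdot y)C_0+(b\cdot y)C_*.
\]
For $1\le k\le j$ the vector $W_kx$ is congruent to $(e\cdot y)C_k$
plus a combination of $C_{k-1}$ and $C_*$. The determinant in Lemma
\ref{lift} is therefore block triangular, and
\[
h=\pm(e\cdot y)^j\bigl((a\cdot y)(b\cdot y)-(e\cdot y)(\bar e\cdot y)
\bigr)=\pm(y_1+y_2)^j\bigl((m+1)y_0^2-\rho^2\bigr).
\]
Apply Lemma \ref{angle} near a point of $V_0$ where $y\cdot y=1$,
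$\rho^2>0$ and $h\ne0$. The principal curvatures are found from
(\ref{shape}).
\end{proof}

\noindent{\bf Note 4.1.}\ For $m\ne2$ these solutions violate
(\ref{ident}) with $l=1$ at both poles of residue $2$, as the proof of
Consequence \ref{three} shows. So the range of $l$ in Theorem
\ref{curv} is exact for $m_j=2$, and the parity hypothesis in
Consequence \ref{equal} cannot be dropped.

\head{3. Eight principal curvatures.} We first construct a solution in
$R(5,4)$ and then pull it back by the Hopf map of the split octonions.
That a Hopf map doubles the number of principal curvatures is well
known for Euclidean spheres; see Miyaoka \cite{Miy}.

\begin{theorem}\label{ex8}
On the pseudo-sphere $x\cdot x=1$ in $R(8,8)$ system (\ref{sph}) has a
real analytic solution with
\[
f=\sin2u\,\cos^22u\,(5\cos^22u-3)^2.
\]
Its level surfaces have eight distinct real principal curvatures, of
multiplicities $1,2,2,2,1,2,2,2$ in cyclic order.
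\end{theorem}

\begin{proof}
Take $V_0=R(2,1)$ with $\rho^2=y_1^2-y_2^2$, and $K=3$. Then
$V=R(5,4)$. Define $a,e,\bar e\in V_0$ by
\[
a\cdot y=y_0,\qquad e\cdot y=y_1+y_2,\qquad
\bar e\cdot y=\tfrac32(y_1-y_2),
\]
so that $a\cdot a=1$ and $e\cdot\bar e=3$. Put
\begin{align*}
X_1&=C_1\wedge a+C_2\wedge e+C_3\wedge B_2,\\
X_2&=C_1\wedge\bar e+C_2\wedge a-C_3\wedge B_1,\\
X_3&=C_3\wedge a+C_1\wedge C_2.
\end{align*}
The operator $X_1$ sends $a,\bar e,B_1,C_1,C_2,C_3$ to
$C_1,3C_2,-a,0,C_3,0$. The operator $X_2$ sends $a,C_1,C_2,C_3$ to
$C_2,-C_3,0,0$. By (\ref{comm}),
\[
[X_1,X_2]=2X_3,\qquad [X_1,X_3]=[X_2,X_3]=0.
\]
For $x\in L$ the vectors $X_1x$ and $X_2x$ contain no term with $C_3$.
So the determinant in Lemma \ref{lift} is again block triangular, and
$h=y_0(y_0^2-\frac32\rho^2)$. Lemma \ref{angle} with $n=8$, $k=3$ gives
a real solution $u_1$ of (\ref{sph}) with
\[
f_1=\sin u\,\cos^2u\,(5\cos^2u-3)^2.
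\]
We extend $u_1$ as a homogeneous function of degree zero.

Let $\mathbb O=R(4,4)$ be the algebra of split octonions. For $\xi,
\eta,c\in\mathbb O$ one has \cite[Chapter 1]{SV}
\[
(\xi\eta)\cdot(\xi\eta)=(\xi\cdot\xi)(\eta\cdot\eta),\qquad
c\cdot(\xi\eta)=\xi\cdot(c\bar\eta)=\eta\cdot(\bar\xi c).
\]
Identify $R(8,8)$ with $\mathbb O\oplus\mathbb O$ and $V$ with
$\R\oplus\mathbb O$. For $x=(\xi,\eta)$ put
\[
\sigma(x)=(\xi\cdot\xi-\eta\cdot\eta,\ 2\xi\eta)\in V.
\]
Then $\sigma\cdot\sigma=(x\cdot x)^2$ and $\Box\sigma=0$. For a
constant vector $(c_0,c)\in V$ the gradient of $(c_0,c)\cdot\sigma$ is
$2(c_0\xi+c\bar\eta,\ \bar\xi c-c_0\eta)$. By the identities above its
square is $4(c_0^2+c\cdot c)(x\cdot x)$. Hence for any function $w$ on
$V$
\[
\nabla(w\circ\sigma)\cdot\nabla(w\circ\sigma)=
4(x\cdot x)\,(\nabla w\cdot\nabla w)\circ\sigma,\qquad
\Box(w\circ\sigma)=4(x\cdot x)\,(\Box w)\circ\sigma.
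\]

Every unit vector $(c_0,c)$ with $c_0\ne-1$ is the image of a unit
vector. Indeed, take any $\xi$ with $\xi\cdot\xi=\frac12(1+c_0)$, and
$\eta=\frac12\xi^{-1}c$. So the function $u=\frac12u_1\circ\sigma$ is
defined on a non-empty open part of the pseudo-sphere. By the last two
formulae it solves (\ref{sph}) with $f(u)=f_1(2u)$.

Modulo $\pi$ this function has simple zeros at $0$ and $\pi/2$. Its
double zeros are $\pi/4$, $3\pi/4$ and the four points where
$\cos2u=\pm\sqrt{3/5}$. The assertion about principal curvatures
follows from (\ref{shape}).
\end{proof}

\noindent{\bf Note 4.2.}\ The ranks of the operators $(A-\vk_jI)^l$ are
constant on some open part of a level surface. There the minimal
polynomial of $A$ is constant, so the examples are also isoparametric
in the narrower sense of \cite{Mag}. They are local, and we make no
claim about their completeness.

\head{4. Conclusion.} In flat space the compatibility problem for
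system (\ref{sys}) is solved completely. We have not obtained the
general solution for $n>4$, which would be the analogue of
\cite[Theorem 2.1.4]{FZ}. In spaces of constant curvature we have
necessary conditions, and we do not know which solutions of
(\ref{ident}) are realized. In particular, Theorem \ref{ex8} shows that
the number of principal curvatures can exceed six, but we do not know
whether it is bounded.

\begin{thebibliography}{99}

\bibitem{BB} V.M. Babich and V.S. Buldyrev, {\em Short-Wavelength
Diffraction Theory: Asymptotic Methods}, Springer, Berlin, 1991.

\bibitem{Car38} \'E. Cartan, Familles de surfaces isoparam\'etriques
dans les espaces \`a courbure constante, {\em Ann. Mat. Pura Appl.}
{\bf 17} (1938), 177--191.

\bibitem{Car39} \'E. Cartan, Sur des familles remarquables
d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques,
{\em Math. Z.} {\bf 45} (1939), 335--367.

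\bibitem{CFV} O.A. Chalykh, M.V. Feigin and A.P. Veselov,
Multidimensional Baker--Akhiezer functions and Huygens' principle,
{\em Comm. Math. Phys.} {\bf 206} (1999), 533--566.

\bibitem{CG} G. Cieciura and A. Grundland, A certain class of solutions
of the nonlinear wave equation, {\em J. Math. Phys.} {\bf 25} (1984),
3460--3469.

\bibitem{Col} C.B. Collins, Complex potential equations I. A technique
for solution, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 80} (1976),
165--187.

\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum, Differential
equations in the spectral parameter, {\em Comm. Math. Phys.} {\bf 103}
(1986), 177--240.

\bibitem{FJ} M. Feigin and D. Johnston, A class of Baker--Akhiezer
arrangements, arXiv:1212.3597.

\bibitem{FZ} W. Fushchych and R. Zhdanov, {\em Symmetries and Exact
Solutions of Nonlinear Dirac Equations}, Mathematical Ukraina
Publisher, Kyiv, 1997; arXiv:math-ph/0609052.

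\bibitem{FZR} W.I. Fushchych, R.Z. Zhdanov and I.V. Revenko,
Compatibility and solution of non-linear d'Alembert--Hamilton
equations, Preprint 90.39, Institute of Mathematics, Kyiv, 1990.

\bibitem{FZY} W.I. Fushchych, R.Z. Zhdanov and I.A. Yehorchenko, On the
reduction of the nonlinear multi-dimensional wave equations and
compatibility of the d'Alembert--Hamilton system, {\em J. Math. Anal.
Appl.} {\bf 161} (1991), 352--360.

\bibitem{Hahn} J. Hahn, Isoparametric hypersurfaces in the
pseudo-Riemannian space forms, {\em Math. Z.} {\bf 187} (1984),
195--208.

\bibitem{Mag} M.A. Magid, Lorentzian isoparametric hypersurfaces,
{\em Pacific J. Math.} {\bf 118} (1985), 165--197.

\bibitem{Miy} R. Miyaoka, The linear isotropy group of $G_2/SO(4)$, the
Hopf fibering and isoparametric hypersurfaces, {\em Osaka J. Math.}
{\bf 30} (1993), 179--202.

\bibitem{Mun} H.F. M\"unzner, Isoparametrische Hyperfl\"achen in
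Sph\"aren I, II, {\em Math. Ann.} {\bf 251} (1980), 57--71; {\bf 256}
(1981), 215--232.

\bibitem{Sas} Y. Sasahara, 4-dimensional isoparametric hypersurfaces of
index 2 in the pseudo-Riemannian space forms, arXiv:2403.11165.

\bibitem{SV} T.A. Springer and F.D. Veldkamp, {\em Octonions, Jordan
Algebras and Exceptional Groups}, Springer, Berlin, 2000.

\bibitem{Yeh} I. Yehorchenko, Reduction of multidimensional non-linear
d'Alembert equations to two-dimensional equations: ansatzes,
compatibility of reduction conditions, arXiv:math-ph/0611003.

\end{thebibliography}

\end{document}
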